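\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{itheorem}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill\nobreak$\Box$\par\bigbreak}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Diff}{{\rm Diff}(\C,0)}

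\begin{document}
\setcounter{tocdepth}{1}
\title{On amenable self-correspondences on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-correspondence on a curve is {\it amenable} if its generic orbit contains finite sets with arbitrarily small relative boundary. In characteristic zero, we classify the amenable self-correspondences that have a non-empty finite complete set. They are exactly those that an algebraic change of variable turns into a family of maps $t\mapsto at+b$, or into a family of maps $t\mapsto at^{\pm1}$. The main step needs no assumption on complete sets: all isotropy groups of an amenable self-correspondence are metabelian. Its proof uses Werner's conformally invariant measure on Jordan curves.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Curves over $k$ are smooth, projective and connected. As in Bella\"iche's article \cite{Be}, a {\it self-correspondence} on a curve $C$ consists of a finite disjoint union of curves $D$ and two morphisms $\pi_1,\pi_2:D\to C$, non-constant on each component, of degrees $d_1,d_2$. It defines a graph $\Gamma_D$ with vertex set $C(k)$, in which each $z\in D(k)$ is an edge from $\pi_1(z)$ to $\pi_2(z)$. We call the connected components of $\Gamma_D$ {\it orbits}. A union of orbits is a {\it complete set}.

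Bella\"iche proved that either $D$ has only finitely many finite orbits, or $f\circ\pi_1=f\circ\pi_2$ for some non-constant $f\in k(C)$. In the second case $D$ is called {\it finitary}. Thus, unless $D$ is finitary, a finite set $S$ of generic points is never complete. This article asks how close to complete it can be.

Write $\partial S$ for the set of edges with exactly one end in $S$, and $\Gc_D$ for the orbit of the generic point of $C$ (see \S\ref{generic}). When $k=\C$, all but countably many orbits are isomorphic to $\Gc_D$. We say that $D$ is {\it expanding} if there is an $\varepsilon>0$ such that
$$|\partial S|\geq\varepsilon|S|\quad\text{for every finite set $S$ of vertices of }\Gc_D,$$
and that $D$ is {\it amenable} otherwise.

If $D$ is a union of graphs of automorphisms, then $\Gc_D$ is a Cayley graph. By the Tits alternative \cite{Ti}, it is amenable exactly when the automorphisms generate a virtually solvable group. One would like a similar answer for multivalued maps. There are two easy criteria. If $d_1\neq d_2$, counting edges shows that $D$ is expanding. If $k=\C$ and no probability measure satisfies $\pi_1^*\mu=\pi_2^*\mu$, then $D$ is again expanding (Proposition~\ref{measure}); this covers the non-weakly-modular correspondences of Dinh, Kaufmann and Wu \cite{DKW}. Neither criterion says anything when $D$ has an \'etale finite complete set, the situation at the center of \cite{Be}: such a set forces $d_1=d_2$ and carries an invariant measure.

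We answer the question for every self-correspondence with a finite orbit, \'etale or not. Call $D$ {\it elementary} if there is a non-constant algebraic function $t$ on $C$ with the following property. The determinations of $t$ are related to each other, and on each component of $D$ those of $t\circ\pi_2$ are related to those of $t\circ\pi_1$, by maps that are all of the form $t\mapsto at+b$ or all of the form $t\mapsto at^{\pm1}$. Finitary self-correspondences are elementary.

\begin{itheorem}\label{main}
A self-correspondence is elementary if and only if it is amenable and has a non-empty finite complete set. In particular, a self-correspondence with a finite orbit is either elementary or expanding.
\end{itheorem}

For instance $y^2=x^2+1$ is elementary, while $y^2+y=x^2$ is expanding (Example~\ref{ex}). For correspondences with separated polynomial variables, we obtain a statement about groups.

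\begin{icor}\label{poly}
Let $(P_i,Q_i)$ be finitely many pairs of non-constant complex polynomials with $\deg P_i=\deg Q_i$. Let $H$ be the group of germs at $\infty$ generated by all the solutions $\gamma$ of the equations $P_i\circ\gamma=Q_i$. Then $H$ is amenable if and only if it is metabelian. This happens if and only if the self-correspondence formed by the curves $P_i(y)=Q_i(x)$ is elementary.
\end{icor}

Theorem~\ref{main} rests on a result valid for all self-correspondences over $\C$. A {\it branch} of $D$ is an injective holomorphic determination of a composition of copies of $D$ and of its transpose. The {\it isotropy group} of a point is the group of germs of branches that fix it.

\begin{itheorem}\label{isotropy}
Every isotropy group of an amenable self-correspondence over $\C$ is metabelian.
\end{itheorem}

The generic graph and its group of symmetries were introduced, for correspondences between two curves, by Krishnamoorthy \cite{Kr}. Recent work on orbits concerns their finiteness \cite{Bu,PS}, and their growth for correspondences built from translations \cite{PS}. We know of no earlier classification of amenable self-correspondences. The difficulty is that isotropy groups are subgroups of the group $\Diff$ of germs of biholomorphisms. Some special groups of germs are known to be free (see \cite{Co}), but we know of no proof that a non-solvable subgroup of $\Diff$ is non-amenable. A global fixed point is also a feature of Thompson's group $F$, whose non-amenability was proved only recently (\cite{OA}, see \cite{KL}). We use neither that result nor its method.

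\medskip
Here is the idea of the proof of Theorem~\ref{isotropy}. If an isotropy group is not metabelian, there is a disc in which every conformal map between simply connected domains is a limit of branches. This phenomenon is known from the work of Nakai \cite{Na}, Belliart, Liousse and Loray \cite{BLL}, and Loray and Rebelo \cite{LR}; we reprove the form we need. Now branches are algebraic functions, so each of them can be continued over any Jordan domain $U$, where it defines an area measure. If $D$ is amenable, averaging over branches attaches to $U$ a probability measure, in an asymptotically equivariant way. We transport this measure to the closed unit disc by a Riemann map, and we choose $U$ at random according to Werner's measure \cite{We}. A variant of Werner's uniqueness theorem shows that conformal maps act ergodically on these random Riemann maps. The limit measure therefore does not depend on the Riemann map. It is then invariant under all automorphisms of the disc, which is impossible.

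For Theorem~\ref{main}, we attach to a finite orbit a group of germs quasi-isometric to $\Gc_D$, which we now know to be metabelian. If it is virtually nilpotent, we use a theorem of Trofimov. Otherwise it preserves an affine structure near the orbit. We extend this structure to all of $C$, and we show by Hodge theory that it is algebraic.

We do not classify the amenable self-correspondences that have no finite orbit. What we can say about them is in \S\ref{complements}.

\tableofcontents

\section{Self-correspondences and their generic graphs}

\subsection{The generic graph}\label{generic}

Let $\Omega$ be an algebraic closure of $k(C)$. The non-constant points of $C(\Omega)$ are the $k$-embeddings of $k(C)$ in $\Omega$. Let $\xi$ be the inclusion. The {\it generic graph} $\Gc=\Gc_D$ is the component of $\xi$ in the graph with vertices $C(\Omega)$ and edges $D(\Omega)$. Each of its vertices is the source of $d_1$ edges and the target of $d_2$ edges.

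The group $\Aut(\Omega/k)$ is transitive on non-constant points. So the stabilizer $G$ of $\Gc$ is transitive on the vertices of $\Gc$, and the stabilizer of $\xi$ is $K=\Gal(\Omega/k(C))$. If $\Omega'$ is any algebraically closed extension of $k$, the component of a non-constant point of $C(\Omega')$ is the image of $\Gc$ under an embedding $\Omega\to\Omega'$. In particular $\Gc$ does not change when $k$ is enlarged. A place of $\Omega$ over $k$ specializes $\Gc$ onto an orbit in $\Gamma_D$, and every orbit arises in this way.

We use two standard facts. Among connected graphs of bounded degree, amenability and polynomial growth are invariant under quasi-isometry (see \cite{CGH}). A group acting on such a graph with finitely many orbits and finite stabilizers is finitely generated and quasi-isometric to the graph.

\subsection{Elementary self-correspondences}

For $t\in\Omega$, the set $G\cdot t$ consists of the determinations of the algebraic function $t$ at all the vertices of $\Gc$. Since $\Gc$ is connected, the definition of the introduction can be restated as follows.

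\begin{definition}
The self-correspondence $D$ is {\it elementary} if there are an element $t\in\Omega\smallsetminus k$ and a subgroup $\Lambda$ of ${\rm PGL}_2(k)$, preserving a point or a pair of points of $\P^1$, such that $G\cdot t\subset\Lambda\cdot t$.
\end{definition}

\begin{prop}\label{easy}
An elementary self-correspondence is amenable and has a finite orbit.
\end{prop}
\begin{pf}
The group $G$ acts on $k(t)$. If $N$ is the kernel of this action, then $G/N$ is solvable. The orbits of $N$ on $\Gc$ are finite, because $k(C)$ is finitely generated and its elements are algebraic over $k(t)$. They all have the same size, as $N$ is normal. The image of $K$ in $G/N$ is finite, because $t$ is algebraic over $k(C)$. So $\Gc$ is quasi-isometric to $N\backslash\Gc$, hence to the solvable group $G/N$, and it is amenable.

Let $\Sigma\subset\P^1$ be the point or pair preserved by $\Lambda$, and choose a place at which $t$ takes a value in $\Sigma$. All elements of $G\cdot t$ then take values in $\Sigma$. So every vertex of $\Gc$ specializes to one of the finitely many points of $C$ where a determination of $t$ lies in $\Sigma$.
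\end{pf}

We need the following theorem of Trofimov (\cite[Theorem 2]{Tr}, see also \cite[Theorem 2.17]{Mo}). {\it If a group acts vertex-transitively on a connected locally finite graph of polynomial growth, it preserves a partition of the vertices into finite blocks such that the permutation group induced on the blocks has finite stabilizers.}

\begin{prop}\label{growth}
If $\Gc$ has polynomial growth and $D$ has a finite orbit $E$, then $D$ is elementary.
\end{prop}
\begin{pf}
Apply Trofimov's theorem to $G$, and let $N$ be the kernel of the action on the blocks. Let $L\subset\Omega$ be the compositum of the fields $v(k(C))$, for $v$ a vertex of $\Gc$. The orbits of $N$ on $L$ are finite, so $L^N$ has transcendence degree one over $k$. The group $K$ acts on $L^N$ through a finite quotient, with fixed field contained in $k(C)$. Hence $L^N$ is the function field of a curve $Y$, on which $G$ acts.

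Since $E$ is complete, the set of places of $\Omega$ that specialize $\xi$ into $E$ is stable under $G$. These places have finitely many restrictions to the finite extension $k(C)k(Y)$ of $k(C)$. So $G$ preserves a non-empty finite subset of $Y$.

If the image of $G$ in $\Aut(Y)$ is finite, take for $t$ a non-constant invariant function. If it is infinite, then $Y=\P^1$ and the finite subset has at most two points. Take for $t$ a coordinate on $Y$.
\end{pf}

\subsection{Branches}\label{branches}

From now on $k=\C$, until the proof of Theorem~\ref{main} in \S\ref{end}.

Let $\Zc$ be the countable set of irreducible curves in $C\times C$ that are Zariski closures of pairs of vertices of $\Gc$. For $Z\in\Zc$, we write $\tilde Z$ for its normalization and $q_1,q_2:\tilde Z\to C$ for the projections. By specialization, two points $x,x'\in C$ are in the same orbit if and only if $(x,x')$ lies on a member of $\Zc$.

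Let $\varphi,\psi$ be non-constant holomorphic maps from the same connected Riemann surface to $C$, or germs of such maps. We write $\varphi\sim\psi$ if $(\varphi,\psi)$ takes its values in a member of $\Zc$. Equivalently, $\varphi$ and $\psi$ lie in the same component, when viewed as points of $C$ over an algebraic closure of the field of meromorphic functions. So $\sim$ is an equivalence relation. It is preserved by composition on the right and by analytic continuation.

A {\it branch} is an injective holomorphic map $g$, from a domain of $C$ to $C$, such that $g\sim\Id$. Compositions and inverses of branches are branches.

Call $x\in C$ {\it regular} if, for every $Z\in\Zc$, both $q_1$ and $q_2$ are unramified at all points of $q_1^{-1}(x)$. All but countably many points are regular. The germs of branches at a regular point $x$ are the vertices of a copy $\Gc_x$ of $\Gc$. If $h$ is a branch and both $x$ and $h(x)$ are regular, then $g\mapsto g\circ h$ is an isomorphism $\Gc_{h(x)}\to\Gc_x$.

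\subsection{Weights and invariant measures}

\begin{lemma}\label{weights}
If $D$ is amenable, there are functions $m_n(u,v)\geq0$ on pairs of vertices of $\Gc$, invariant under all automorphisms of $\Gc$, such that for all vertices $u,u'$:
\begin{itemize}
\item[(i)] $m_n(u,\cdot)$ has finite support and sum $1$;
\item[(ii)] $\sum_v|m_n(u,v)-m_n(u',v)|\to0$ as $n\to\infty$;
\item[(iii)] $\sum_e|m_n(u,\pi_1(e))-m_n(u,\pi_2(e))|\to0$, where $e$ runs over the edges.
\end{itemize}
\end{lemma}
\begin{pf}
Let $A$ be the adjacency operator of the undirected graph, and let $P=\frac12(1+A/(d_1+d_2))$. On $\ell^2$ we have $0\leq P\leq1$, and $\|P\|=1$ by amenability. The spectral measure $\sigma$ of $\delta_u$ does not depend on $u$, so its support contains $1$. Therefore
$$r_n:=\int s^{2n+1}\,d\sigma(s)\Big/\int s^{2n}\,d\sigma(s)\longrightarrow1.$$
Put $\eta_u=P^n\delta_u/\|P^n\delta_u\|$. Expanding the squares gives
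$$\sum_{u'}P(u,u')\|\eta_u-\eta_{u'}\|^2=2-2r_n=\sum_{v,v'}P(v,v')|\eta_u(v)-\eta_u(v')|^2.$$
Set $m_n(u,v)=\eta_u(v)^2$. The Cauchy--Schwarz inequality gives (iii), and gives (ii) for adjacent $u,u'$, hence for all $u,u'$.
\end{pf}

Two pairs of vertices with the same closure $Z$ are conjugate under $G$. So $m_n(u,v)$ depends only on the closure $Z$ of $(u,v)$, and we also denote it by $m_n(Z)$. Likewise, the sum in (ii) depends only on the closure of $(u,u')$.

Let $e_{i,z}$ be the ramification index of $\pi_i$ at $z$. Measures are pulled back with multiplicities, so that $\pi_i^*\delta_x=\sum_{\pi_i(z)=x}e_{i,z}\delta_z$. This operation is weakly continuous. A measure $\mu$ is {\it invariant} if $\pi_1^*\mu=\pi_2^*\mu$.

\begin{prop}\label{measure}
If $D$ is amenable, the closure of every orbit carries an invariant probability measure.
\end{prop}
\begin{pf}
Put $\mu_{n,x}=\sum_Zm_n(Z)\,(q_2)_*q_1^*\delta_x$. This is a probability measure on the orbit of $x$, weakly continuous in $x$. For regular $x$ it equals $\sum_{g\in\Gc_x}m_n(\Id,g)\delta_{g(x)}$, so the total variation of $\pi_1^*\mu_{n,x}-\pi_2^*\mu_{n,x}$ is at most the sum in Lemma~\ref{weights}(iii). By continuity the same bound holds for every $x$. Take a weak limit point as $n\to\infty$.
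\end{pf}

\section{Limits of branches}

The arguments of this section are those of \cite{Na,BLL,LR}, arranged for our setting. Amenability is not assumed.

\subsection{Vector fields}

An injective holomorphic map on a domain $U\subset C$ is a {\it limit branch} if, on each domain $U'\Subset U$, it is a uniform limit of branches defined on $U'$. Limit branches are stable under restriction, composition, inversion and injective locally uniform limits.

Let $U$ be a domain contained in a chart. We denote by $\g(U)$ the set of holomorphic vector fields $v$ on $U$ such that, for each domain $U'\Subset U$, the flow $\exp(sv)$ is a limit branch on $U'$ for all small real $s$. By composition, it is then a limit branch for as long as the trajectories of $\overline{U'}$ stay in $U$.

Suppose that $g_n$ are limit branches, that $s_n\to0^+$, and that
\begin{equation}\label{euler}
(g_n-\Id)/s_n\longrightarrow v\quad\text{locally uniformly on }U.
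\end{equation}
By Euler's method, the $\lfloor s/s_n\rfloor$-th iterate of $g_n$ tends to $\exp(sv)$, so $v\in\g(U)$. Applying this to products and commutators of flows shows that $\g(U)$ is a real Lie algebra. It is closed under locally uniform limits. Moreover $h^*\g(h(U))=\g(U)$ for every limit branch $h$ on $U$.

\subsection{Flexible discs}

We write $\U$ for the open unit disc.

\begin{definition}
A coordinate disc $\Delta\subset C$ is {\it flexible} if every conformal isomorphism between simply connected subdomains of $\Delta$ is a limit branch.
\end{definition}

\begin{lemma}\label{seven}
If $\dim_\R\g(U)\geq7$, then $U$ contains a flexible disc.
\end{lemma}
\begin{pf}
The ratio of two $\R$-independent holomorphic vector fields cannot be real everywhere. So $\g(U)$ spans the real tangent plane at some point. Let $z$ be a coordinate centered there. Let $V_j\subset\C$ be the real subspace of those $a$ such that $\g(U)$ contains a field $(az^j+O(z^{j+1}))\partial_z$. Then $V_0=\C$, and taking brackets gives
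$$V_iV_j\subset V_{i+j-1}\quad\text{for }i\neq j.$$
As the dimension is at least $7$, some $V_j$ with $j\geq3$ is non-zero. Using $i=0$ we get $V_1=V_2=\C$ and $V_3\neq0$. Using $i=1$ and then $i=2$, we get $V_j=\C$ for all $j$.

In particular $\g(U)$ contains a field with linear part $-z\partial_z$. Linearizing it, we may assume that $-z\partial_z\in\g(\Delta)$, where $\Delta=\{|z|<1\}\subset U$. So $z\mapsto\varepsilon z$ is a limit branch on $\Delta$ for $0<\varepsilon<1$. Pull back $(az^j+\cdots)\partial_z$ by this map, multiply by $\varepsilon^{1-j}$, and let $\varepsilon\to0$. We find $az^j\partial_z\in\g(\Delta)$ for all $a$ and $j$. By Runge's theorem, $\g(U_1)$ contains all holomorphic vector fields whenever $U_1\subset\Delta$ is simply connected.

Let $h:U_1\to U_2$ be a conformal isomorphism between two such domains. Write $h=f_2\circ f_1^{-1}$ with Riemann maps $f_i:\U\to U_i$. The map $c_{i,\varepsilon}:f_i(z)\mapsto f_i(\varepsilon z)$ belongs to the flow of a holomorphic field on $U_i$, so it is a limit branch. Let $A$ be the affine map with $A\circ f_1=f_2+O(z^2)$. On a small disc around $f_1(0)$, it is a composition of flows of affine fields staying in $\Delta$, so it is a limit branch there. Finally, $c_{2,\varepsilon}^{-1}\circ A\circ c_{1,\varepsilon}$ tends to $h$ locally uniformly on $U_1$ as $\varepsilon\to0$.
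\end{pf}

\subsection{Isotropy groups}

For a non-constant holomorphic germ $\varphi:(\C,0)\to C$, put
$$H_\varphi=\{\gamma\in\Diff:\ \varphi\circ\gamma\sim\varphi\}.$$
This is a group. If $\varphi$ is invertible, it is the isotropy group of $\varphi(0)$. A germ $y\mapsto y+ay^{r+1}+\cdots$ with $a\neq0$ and $r\geq1$ is said to be {\it parabolic of level $r$}.

\begin{lemma}\label{nakai}
If $H_\varphi$ contains parabolic germs of two different levels, there is a flexible disc.
\end{lemma}
\begin{pf}
Let $f=y+ay^{r+1}+\cdots$ and $g=y+by^{l+1}+\cdots$ be elements of $H_\varphi$ of levels $r<l$. Fix a ray from $0$ that is not one of the $r$ repelling directions of $f$. A small sector around this ray lies in an attracting petal of $f$. On the petal there is a univalent Fatou coordinate $\Phi$, with
$$\Phi\circ f=\Phi+1,\qquad \Phi'(y)=\frac{1+o(1)}{ay^{r+1}}\quad(y\to0).$$
Moreover $f^n(y)=cn^{-1/r}(1+o(1))$ locally uniformly in $y$, for a constant $c\neq0$ (see \cite[\S10]{Mi}).

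On any compact subset of the petal, $g_n=f^{-n}gf^n$ is defined for large $n$, and $\varphi\circ g_n\sim\varphi$. We have
$$\Phi\circ g_n-\Phi=(\Phi\circ g-\Phi)\circ f^n=\frac ba\,c^{\,l-r}n^{-(l-r)/r}(1+o(1)).$$
Let $U$ be a disc in the sector on which $\varphi$ is injective, and identify it with its image in $C$. By (\ref{euler}), $\g(U)$ contains a non-zero constant multiple of $\Phi'(y)^{-1}\partial_y$. This field is holomorphic on the sector, and has exact order $r+1$ along the ray.

The commutator of $f$ and $g$ has level $r+l$, so infinitely many levels occur in $H_\varphi$. Apply the construction to seven germs $f$ of different levels, using the same ray. The seven fields obtained are linearly independent on a common sector, hence on any disc inside it. We conclude by Lemma~\ref{seven}.
\end{pf}

\section{Random Jordan domains}

\subsection{Werner's measure}

For a bounded simply connected domain $V\ni0$, let $\rho(V)$ be its conformal radius at $0$. Werner \cite[Theorem 1 and Proposition 3]{We} constructed a $\sigma$-finite measure $W$ on the set of Jordan curves in $\C$ with the following properties.
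\begin{itemize}
\item[(W1)] A conformal isomorphism $V\to V'$ between simply connected domains sends the restriction of $W$ to the curves in $V$ to its restriction to the curves in $V'$.
\item[(W2)] Let $0\in V'\subset V$ be bounded and simply connected. The curves that surround $0$ and are contained in $V$ but not in $V'$ have total mass $\log(\rho(V)/\rho(V'))$.
\end{itemize}

Let $\Sc$ be the set of injective continuous maps $f:\overline\U\to\C$ that are holomorphic on $\U$, with the uniform topology. For $V$ simply connected, let $\Sc(V)$ be the open subset where $f(\overline\U)\subset V$.

By Carath\'eodory's theorem, the maps $f$ with a given boundary curve form a principal homogeneous space under the unimodular group $\Aut(\U)$. Its Haar measure is $|f'(0)|^{-2}d^2z\,d\theta$, where $z=f(0)$ and $\theta=\arg f'(0)$. Integrating these Haar measures against $W$ gives a measure $\widehat W$ on $\Sc$. It is preserved by $f\mapsto f\circ\alpha$ for $\alpha\in\Aut(\U)$. By (W1), it is also preserved by $f\mapsto h\circ f$, from $\Sc(V)$ to $\Sc(h(V))$, for $h$ conformal on $V$.

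Call a conformal map $h$ {\it normalized} if $h(0)=0$ and $h'(0)>0$. Let $\Sc_0\subset\Sc$ be the set of normalized maps, and put $\Sc_0(V)=\Sc_0\cap\Sc(V)$. We identify $\Sc_0$ with the set of curves surrounding $0$, and write $W_0$ for the restriction of $W$ to it. Each $f\in\Sc$ is uniquely of the form $T\circ f_0$, with $T$ a direct Euclidean motion and $f_0\in\Sc_0$. By Fubini's theorem and (W1),
\begin{equation}\label{product}
d\widehat W(T\circ f_0)=f_0'(0)^{-2}\,dT\,dW_0(f_0).
\end{equation}
With (W2), this shows that $W_0$ and $\widehat W$ are locally finite.

A function $Q$ on $\Sc$ is {\it invariant} under a conformal map $h$ on $V$ if $Q(h\circ f)=Q(f)$ for almost every $f\in\Sc(V)$. We use the same word for functions on $\Sc_0$ and normalized $h$.

\begin{lemma}\label{closed}
Let $Q$ be a bounded measurable function on $\Sc$, and let $h$ be conformal on $V$. Suppose that on each simply connected $V'\Subset V$, the map $h$ is a uniform limit of conformal maps $h_j$ under which $Q$ is invariant. Then $Q$ is invariant under $h$. The same holds on $\Sc_0$ for normalized maps.
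\end{lemma}
\begin{pf}
Given $f\in\Sc(V)$, choose $V'$ with $f\in\Sc(V')$. There are open neighborhoods $O\subset\Sc(V')$ of $f$ and $O'$ of $h\circ f$, of finite measure, such that $h$ and almost all the $h_j$ send $O$ into $O'$. Let $Q'$ be bounded and continuous on $O'$. Since all these maps preserve the measure, dominated convergence gives
$$\limsup_j\|Q\circ h_j-Q\circ h\|_{L^1(O)}\leq2\|Q-Q'\|_{L^1(O')}.$$
The right side can be made arbitrarily small, so $Q\circ h=Q$ almost everywhere on $O$. Countably many such $O$ cover $\Sc(V)$. The proof for $\Sc_0$ is identical.
\end{pf}

\subsection{Ergodicity}

The next proposition is a variant of Werner's uniqueness statement \cite[Lemma 4]{We}, from which we borrow the last step of the proof. The difference is that $Q$ may depend on the Riemann map and not only on the curve, so that invariance under rotations of $\Sc_0$ is not available.

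\begin{prop}\label{ergodic}
Let $Q$ be a bounded measurable function on $\Sc(\U)$, invariant under every conformal isomorphism between simply connected subdomains of $\U$. Then $Q$ is constant almost everywhere.
\end{prop}
\begin{pf}
Extend $Q$ to $\Sc$ by setting $Q(f)=Q(\varepsilon f)$, for rational $\varepsilon>0$ small enough. This is well defined almost everywhere, and the extension is invariant under all conformal maps of simply connected domains. By (\ref{product}) and invariance under motions, there is a bounded function $Q_0$ on $\Sc_0$ with $Q(T\circ f_0)=Q_0(f_0)$ almost everywhere.

We claim that $Q_0$ is invariant under every normalized $h$. For $T$ near the identity, write $h\circ T=T'\circ h_T$, with $T'$ a motion and $h_T$ normalized. By Fubini's theorem, $Q_0$ is invariant under $h_T$ for almost every such $T$. Letting $T$ tend to the identity, the claim follows from Lemma~\ref{closed}.

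For bounded simply connected domains $0\in V'\subset V$, put
$$a(V,V')=\int_{\Sc_0(V)\smallsetminus\Sc_0(V')}Q_0\,dW_0.$$
We have $a(V,V'')=a(V,V')+a(V',V'')$, and $a(h(V),h(V'))=a(V,V')$ for normalized $h$. By (W2),
\begin{equation}\label{bound}
|a(V,V')|\leq\|Q_0\|_\infty\log(\rho(V)/\rho(V')).
\end{equation}
So $s\mapsto a(\U,e^{-s}\U)$ is additive and locally bounded, hence linear. After subtracting a constant from $Q_0$, we may assume that it vanishes. Thus $a(V,f(\varepsilon\U))=0$ for $0<\varepsilon<1$, where $f$ is the normalized Riemann map of $V$.

In particular $a(B,B')=0$ for discs centered at $0$. So $a(V,B)$ has the same value for all such discs $B\subset V$. Now $f(\varepsilon\U)$ has conformal radius $\varepsilon\rho(V)$, and it contains a disc $B_\varepsilon$ centered at $0$ of radius $\varepsilon\rho(V)(1-O(\varepsilon))$. By (\ref{bound}),
$$a(V,B_\varepsilon)=a(f(\varepsilon\U),B_\varepsilon)=O(\varepsilon).$$
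Hence $a(V,B)=0$, and by additivity $a(V,V')=0$ for all $V'\subset V$.

The sets $\Sc_0(V)$ generate the $\sigma$-field of $\Sc_0$ (see the proof of \cite[Lemma 4]{We}). They are stable under intersection: $\Sc_0(V_1)\cap\Sc_0(V_2)=\Sc_0(V_3)$, where $V_3$ is the component of $0$ in $V_1\cap V_2$. Let $B'\subset B$ be discs centered at $0$. The measure $Q_0W_0$ is finite on $\Sc_0(B)\smallsetminus\Sc_0(B')$, and it vanishes on the trace of every $\Sc_0(V)$. It therefore vanishes on this set. As $B$ and $B'$ are arbitrary, $Q_0=0$ almost everywhere.
\end{pf}

\subsection{Proof of Theorem~\ref{isotropy}}

\begin{theorem}\label{noflex}
An amenable self-correspondence has no flexible disc.
\end{theorem}
\begin{pf}
Suppose that $D$ is amenable and that $\Delta$ is a flexible disc, identified with the unit disc by its coordinate. Fix a smooth area form $\omega$ on $C$.

Let $U\subset\Delta$ be a domain, $x\in U$ a regular point, and $g\in\Gc_x$. The germ $g$ defines a point of some $\tilde Z$ above $x$. Let $Y$ be the connected component of $q_1^{-1}(U)$ containing this point. Let $\sigma(g,U)$ be the probability measure on $U$ proportional to $(q_1)_*(q_2^*\omega|_Y)$. Up to a constant factor, its density is the sum of the forms $g'^*\omega$, over the finitely many germs $g'$ obtained by continuing $g$ along paths in $U$. Define a probability measure on $U$ by
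$$\nu_n(U)=\sum_{g\in\Gc_x}m_n(\Id,g)\,\sigma(g,U).$$
The total weight of the component $Y$ is $m_n(Z)\deg(Y\to U)$, so $\nu_n(U)$ does not depend on $x$.

Let $h$ be a branch defined on $U$ with values in $\Delta$, and choose $x$ so that $h(x)$ is also regular. The description of the density shows that $\sigma(g,h(U))=h_*\sigma(g\circ h,U)$ for $g\in\Gc_{h(x)}$. Also $m_n(\Id,g)=m_n(h,g\circ h)$. Hence, in total variation,
\begin{equation}\label{almost}
\|\nu_n(h(U))-h_*\nu_n(U)\|\leq\sum_{v\in\Gc_x}|m_n(h,v)-m_n(\Id,v)|.
\end{equation}
The right side depends only on $n$ and on the member of $\Zc$ containing the graph of $h$. It tends to $0$ by Lemma~\ref{weights}(ii).

For a continuous function $F$ on $\overline\U$ and $f\in\Sc(\Delta)$, put
$$Q_{n,F}(f)=\int F\circ f^{-1}\,d\nu_n(f(\U)).$$
This is bounded by $\|F\|_\infty$. It is measurable in $f$, because the condition that two points of $\tilde Z$ lie in the same component of $q_1^{-1}(f(\U))$ is open in $f$ and the two points. Fix a non-principal ultrafilter on the integers, and let $Q_F$ be the weak-$*$ limit of $Q_{n,F}$ along it in $L^\infty(\Sc(\Delta),\widehat W)$.

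Composition with a measure-preserving isomorphism is weak-$*$ continuous. So by (\ref{almost}), $Q_F$ is invariant under every branch between simply connected subdomains of $\Delta$. By flexibility and Lemma~\ref{closed}, it is invariant under every conformal isomorphism between such domains. By Proposition~\ref{ergodic}, it is a constant $\ell(F)$. The functional $\ell$ is linear and positive, with $\ell(1)=1$. It is therefore a probability measure on $\overline\U$.

For $\alpha\in\Aut(\U)$, the definition gives $Q_{n,F}(f\circ\alpha)=Q_{n,F\circ\alpha^{-1}}(f)$. Since $f\mapsto f\circ\alpha$ preserves $\widehat W$, the measure $\ell$ is invariant under $\Aut(\U)$. But a probability measure on $\overline\U$ invariant under a hyperbolic automorphism is carried by its two fixed points. Two hyperbolic automorphisms with no common fixed point give a contradiction.
\end{pf}

\begin{cor}\label{local}
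Let $D$ be amenable. Then $\dim_\R\g(U)\leq6$ for every $U$. For every germ $\varphi$, the parabolic elements of $H_\varphi$ all have the same level, and $H_\varphi$ is metabelian.
\end{cor}
\begin{pf}
The first two assertions follow from Theorem~\ref{noflex} and Lemmas~\ref{seven} and~\ref{nakai}. Let $H_1$ be the kernel of $\gamma\mapsto\gamma'(0)$ on $H_\varphi$. If $H_1$ is non-trivial and $r$ is the common level, the coefficient of $y^{r+1}$ is an injective homomorphism $H_1\to\C$. So $H_1$ and $H_\varphi/H_1$ are abelian.
\end{pf}

This proves Theorem~\ref{isotropy}.

\section{Amenable self-correspondences with a finite complete set}

In \S\S\ref{group}--\ref{algebraic}, $D$ is an amenable self-correspondence over $\C$, $E$ is a finite orbit, and $p\in E$.

\subsection{The group attached to a finite orbit}\label{group}

\begin{lemma}\label{cocompact}
There is a non-constant germ $\varphi:(\C,0)\to(C,p)$ with the following properties. All vertices and edges of its component $\Gc_\varphi\simeq\Gc$ are holomorphic germs, and $H_\varphi$ acts on $\Gc_\varphi$ with finitely many orbits and finite stabilizers.
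\end{lemma}
\begin{pf}
By Proposition~\ref{measure}, $E$ carries an invariant probability measure $\nu$. Thus $e_{1,z}\nu(\pi_1(z))=e_{2,z}\nu(\pi_2(z))$ for every edge $z$ of $E$. As $E$ is connected, the masses $\nu(q)$, $q\in E$, are positive and rational. Put $N_q=N/\nu(q)$ for a sufficiently divisible integer $N$. Then for every edge $z$ of $E$,
$$N_{\pi_1(z)}/e_{1,z}=N_{\pi_2(z)}/e_{2,z}\quad\text{is an integer.}$$

Call a germ $\psi:(\C,0)\to C$ {\it admissible} if $\psi(0)=q\in E$ and $\psi$ has local degree $N_q$. By the displayed condition, all lifts of an admissible germ through $\pi_1$ or $\pi_2$ are holomorphic germs, and all its neighbors are admissible. Take for $\varphi$ an admissible germ at $p$.

The group $\Diff$ acts on the graph of admissible germs by composition on the right, and $H_\varphi$ is the stabilizer of the component $\Gc_\varphi$. Two admissible germs at the same point $q$ differ by exactly $N_q$ elements of $\Diff$. So $H_\varphi$ has at most $|E|$ orbits of vertices in $\Gc_\varphi$, with finite stabilizers.
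\end{pf}

Fix such a $\varphi$. Put $H=H_\varphi$, and let $H_1$ be the subgroup of germs tangent to the identity. The group $H$ is finitely generated and quasi-isometric to $\Gc$. If it is virtually nilpotent, then $\Gc$ has polynomial growth, and $D$ is elementary by Proposition~\ref{growth}. {\it Until the end of \S\ref{algebraic}, we assume that $H$ is not virtually nilpotent.}

Then $H_1\neq1$. Let $r$ be the common level of its non-trivial elements (Corollary~\ref{local}), and embed $H_1$ in $\C$ by the coefficient of $y^{r+1}$. Conjugation by $\gamma\in H$ acts on $H_1$ as multiplication by $\lambda(\gamma)=\gamma'(0)^{-r}$. The kernel of $\lambda$ is nilpotent, since $H_1$ is central in it. So $\lambda(H)$ is infinite. A non-zero discrete subgroup of $\C$ is mapped onto itself by only finitely many scalars. Hence the non-trivial normal subgroups $[H,H]\subset H_1$ are not discrete in $\C$, and in particular not cyclic.

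We now use a theorem of Cerveau and Moussu \cite{CM}. {\it A finitely generated non-abelian solvable subgroup of $\Diff$ whose commutator subgroup is not cyclic is analytically conjugate, for some $r\geq1$, to a group of germs $y\mapsto ay(1+by^r)^{-1/r}$.} So after changing the coordinate $y$, the function
$$w=y^{-r}$$
is transformed affinely by every element of $H$. The group $H_1$ acts by $w\mapsto w+b$, where $b$ runs over a non-discrete subgroup $\Theta$ of $\C$.

Fix a small punctured disc $B^*$ around $0$, defined by $|w|>R$. We choose it so that $\varphi$ is holomorphic and unramified on $B^*$, and $\varphi(B^*)\cap E=\emptyset$.

\begin{lemma}\label{basin}
Every orbit other than $E$ meets $\varphi(B^*)$.
\end{lemma}
\begin{pf}
Otherwise the closure $M$ of some orbit does not contain $p$. The maps $\pi_i$ are open, so $M$ is complete, hence disjoint from $E$. By Proposition~\ref{measure}, there are invariant probability measures $\mu$ on $M$ and $\nu$ on $E$. Choose an integrable function $u$ with $dd^cu=\mu-\nu$. Then $u\circ\pi_1-u\circ\pi_2$ is harmonic on $D$, hence locally constant.

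The form $\beta=\partial u$ is meromorphic near $E$, with simple poles on $E$, and $\pi_1^*\beta=\pi_2^*\beta$ near the edges of $E$. So $\psi^*\beta$ is the same for all vertices $\psi$ of $\Gc_\varphi$, and $H$ preserves $\varphi^*\beta$. In a suitable coordinate this form is $c\,dy/y$ with $c\neq0$. Then $H$ consists of linear maps and is abelian, contrary to our assumption.
\end{pf}

\subsection{The affine structure}

So far we only know that $w$ is transformed affinely by the branches that fix $0$. The next proposition extends this to all branches from $B^*$ to $B^*$.

\begin{prop}\label{affine}
Let $h$ be an invertible germ at a point $y_0\in B^*$, with values in $B^*$, such that $\varphi\circ h\sim\varphi$. Then $w\circ h=aw+b$ for some constants $a,b$.
\end{prop}
\begin{pf}
We begin with a remark on translations. Let $y\in B^*$ and $b\in\Theta$ satisfy $|w(y)+b|>R$. Then there is a germ $\theta_b$ at $y$, with values in $B^*$, such that
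$$w\circ\theta_b=w+b,\qquad\varphi\circ\theta_b\sim\varphi.$$
To see this, join $w(y)$ to $\infty$ outside the two discs $|w|\leq R$ and $|w+b|\leq R$. Lift this path to $B^*$ starting from $y$, and continue the element of $H_1$ attached to $b$ backwards along the lift. For small $b$ we can use a radial path, and $\theta_b$ is then close to the identity.

Choose non-zero $b_n\in\Theta$ with $b_n\to0$ and $b_n/|b_n|\to\tau$. By (\ref{euler}), $\tau\partial_w\in\g(U)$ for every small disc $U\subset B^*$, identified with its image under $\varphi$.

Write $w\circ h=A\circ w$, with $A$ an invertible germ at $w(y_0)$. On a small disc $U$ around $y_0$, the Lie algebra $\g(U)$ contains $\tau\partial_w$ and $h^*(\tau\partial_w)=(\tau/A')\partial_w$. Taking brackets, it contains all the fields $\tau^{j+1}(1/A')^{(j)}\partial_w$. It has finite dimension by Corollary~\ref{local}. So $1/A'$ satisfies a non-trivial linear differential equation with constant coefficients, and extends to an entire function. The same holds for $1/(A^{-1})'$. If neither of these entire functions vanishes, then $A$ and $A^{-1}$ extend to mutually inverse entire functions, and $A$ is affine.

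Otherwise, replacing $h$ by $h^{-1}$ if necessary, we may assume that $1/A'$ has a zero $w_1$. Choose a path $c:[0,1]\to\C$ from $w(y_0)$ to $w_1$ that meets no zero before time $1$ and ends with a line segment. The germ $A$ continues along $c$ on $[0,1)$. Since $A'$ has a pole at $w_1$, the value $A(c(s))$ tends to $\infty$ as $s\to1$, and its argument has a limit.

Take for $b$ and $b'$ large integer multiples of a non-zero element of $\Theta$. Choose the sign of $b'$ so that its angle with the limiting direction is at most $\pi/2$. Then
$$|c(s)+b|>R\ \text{ on }[0,1],\qquad|A(c(s))+b'|>R\ \text{ on }[0,1).$$
With $\theta_b$ taken at $y_0$ and $\theta_{b'}$ at $h(y_0)$, put $\tilde h=\theta_{b'}\circ h\circ\theta_b^{-1}$. Then $(\varphi,\varphi\circ\tilde h)$ takes its values in some $Z\in\Zc$, and $w\circ\tilde h=A(w-b)+b'$.

Let $y(s)$ be the lift of $c+b$ to $B^*$ that starts at $\theta_b(y_0)$. The germ $\tilde h$ continues along $y(s)$ for $s<1$, with values in $B^*$, and $\tilde h(y(s))\to0$. As $Z$ is closed, $(\varphi(y(1)),p)\in Z$. Thus $\varphi(y(1))$ lies in the orbit $E$ of $p$. This is absurd, since $y(1)\in B^*$.
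\end{pf}

\subsection{Algebraicity}\label{algebraic}

\begin{lemma}\label{hodge}
Let $C'$ be a curve, $\varphi':(\C,0)\to C'$ a non-constant germ, and $f$ a parabolic germ. Suppose that $(\varphi',\varphi'\circ f)$ takes its values in an irreducible algebraic curve, with normalization $Y$ and projections $q_1,q_2:Y\to C'$. Then $q_1^*-q_2^*$ is injective on $H^1(C',\C)$.
\end{lemma}
\begin{pf}
By the Hodge decomposition, it suffices to show that a holomorphic form $\eta$ with $q_1^*\eta=q_2^*\eta$ is zero. Write $\varphi'^*\eta=dF$ with $F(0)=0$. Then $F\circ f=F$. If $F=cy^m+\cdots$ with $c\neq0$, and $f=y+ay^{r+1}+\cdots$, then $F\circ f-F=macy^{m+r}+\cdots\neq0$. So $F=0$ and $\eta=0$.
\end{pf}

\begin{prop}\label{elementary}
The self-correspondence $D$ is elementary.
\end{prop}
\begin{pf}
Let $\Tc$ be the set of germs of functions on $C$ of the form $a\,w\circ\psi+b$. Here $a\neq0$, and $\psi$ is an invertible germ from $C$ to $B^*$ such that $\varphi\circ\psi\sim\Id$. The set $\Tc$ is stable under composition with branches. By Proposition~\ref{affine}, two of its elements at the same point differ by an affine map.

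Near every $x\in C$, there is a convergent Puiseux series with finite polar part whose germs on a small punctured disc all belong to $\Tc$. Indeed, if $x\notin E$, Lemma~\ref{basin} gives a point of some $\tilde Z$ lying over $(x,\varphi(y))$ with $y\in B^*$. We take $w\circ\varphi^{-1}\circ q_2\circ q_1^{-1}$ near that point. If $x\in E$, we take $w\circ\psi^{-1}$, where $\psi$ is a vertex of $\Gc_\varphi$ with $\psi(0)=x$.

Cover $C$ by finitely many of these discs, and let $C^\circ$ be the complement of their centers. A determination of $w\circ\varphi^{-1}$ can be continued along every path in $C^\circ$, staying in $\Tc$. It defines a multivalued function $t$ with affine monodromy, which has a Puiseux expansion at each point of $C\smallsetminus C^\circ$. Every branch transforms $t$ affinely. So it only remains to show that $t$ is algebraic.

Fix $f\in H_1\smallsetminus\{1\}$, and let $Z\in\Zc$ contain the image of $(\varphi,\varphi\circ f)$. The monodromy of $dt$ is a character $\chi$ of the fundamental group of $C^\circ$, whose values on the loops around the punctures are roots of unity. On $\tilde Z$ minus a finite set, $t\circ q_1$ and $t\circ q_2$ differ by an affine map, so $q_1^*\chi=q_2^*\chi$ there.

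Let $\kappa:\C^*\to\R$ be any homomorphism of abstract groups. Then $\kappa\circ\chi$ defines a class in $H^1(C,\R)$. Its two pull-backs to $\tilde Z$ agree, since restriction to the complement of a finite set is injective on $H^1$. By Lemma~\ref{hodge}, $\kappa\circ\chi=0$. As $\kappa$ is arbitrary, the finitely generated image of $\chi$ consists of roots of unity, and is finite.

Therefore the Riemann surface of $dt$ is a finite ramified cover $C'$ of $C$. The form $dt$ is meromorphic on $C'$. It has no residues, because $t$ has Puiseux expansions, so it defines a class $[dt]\in H^1(C',\C)$. Since $dw$ is single-valued on $B^*$, the germ $\varphi$ lifts to $\varphi':(\C,0)\to C'$ with $\varphi'^*dt=dw$. The map $(\varphi',\varphi'\circ f)$ takes its values in an irreducible algebraic curve lying over $Z$. On that curve $q_1^*dt=q_2^*dt$, because $f^*dw=dw$. By Lemma~\ref{hodge} again, $[dt]=0$. So $t$ is a rational function on $C'$.
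\end{pf}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{poly}}\label{end}

One direction of Theorem~\ref{main} is Proposition~\ref{easy}. For the other, let $D$ be amenable with a finite orbit $E$. If $k=\C$, then $D$ is elementary, by Proposition~\ref{growth} when $H$ is virtually nilpotent and by Proposition~\ref{elementary} otherwise.

In general, $C$, $D$, the $\pi_i$ and $E$ are defined over a countable algebraically closed subfield $k_0$ of $k$, which we embed in $\C$. The generic graph is unchanged, so $D$ is elementary over $\C$. This fact is witnessed by a curve in $C\times\P^1$, the graph of $t$, together with finitely many M\"obius transformations. Once the degree of the curve and the number of transformations are fixed, the required conditions are constructible over $k_0$. By the Nullstellensatz, $D$ is elementary over $k_0$, hence over $k$.

In Corollary~\ref{poly}, let $D$ be the disjoint union of the normalizations of the curves $P_i(y)=Q_i(x)$. The set $\{\infty\}$ is complete. Since $\deg P_i=\deg Q_i$, every solution of $P_i\circ\gamma=Q_i$ at $\infty$ is an invertible holomorphic germ. So $\Gc_D$ is the Cayley graph of $H$ with respect to these solutions, and $H$ is the isotropy group of $\infty$. Metabelian groups being amenable, the corollary follows from Theorems~\ref{main} and~\ref{isotropy}.

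\subsection{Complements and questions}\label{complements}

Corollary~\ref{local} often reduces a proof of expansion to a short computation with power series.

\begin{example}\label{ex}
Let $D$ be given by $y^2+y=x^2$. The isotropy group of $\infty$ contains $x\mapsto-x$ and $x\mapsto-1-x$, hence $x\mapsto x+1$. It also contains
$$g(x)=-\tfrac12+\sqrt{x^2+\tfrac14}=x-\tfrac12+\tfrac1{8x}+\cdots,$$
hence $g(g(x))+1=x+\frac1{4x}+\cdots$. In the coordinate $1/x$, the translation and this last germ are parabolic of levels $1$ and $2$. So $D$ is expanding.
\end{example}

For self-correspondences without a finite orbit, we only obtain necessary conditions.

\begin{prop}
Let $D$ be an amenable self-correspondence over $\C$ which is not elementary. Then all its orbits are infinite, all its isotropy groups are metabelian, and the closure of every orbit carries an invariant probability measure without atoms.
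\end{prop}
\begin{pf}
By Theorems~\ref{main} and~\ref{isotropy} and Proposition~\ref{measure}, it suffices to show that an atom of an invariant probability measure has a finite orbit. Every point of that orbit has positive mass, and the mass is constant along edges where both $\pi_i$ are unramified. Removing the finitely many other edges leaves finitely many components. Each has constant positive mass at its vertices, and so is finite.
\end{pf}

Such self-correspondences exist: translation by a point of infinite order on an elliptic curve is one.

\begin{question}
Let $D$ be an amenable self-correspondence in characteristic zero with no finite orbit. Is there a non-constant algebraic function from $C$ to an elliptic curve that turns every branch of $D$ into a locally affine map?
\end{question}

\end{document}
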